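\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage[algo2e,vlined,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\len}{len}

\title{\Large A Simpler Approach to Sampling Non-Uniform Hypergraph Matchings and $b$-Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In work on a conjecture of F\"uredi, Kahn, and Seymour, Anegg, Angelidakis, and Zenklusen (2021) showed that any fractional matching $x$ of a hypergraph can be efficiently rounded to a random matching that contains each edge $e$ with probability at least $x(e)/g(e)$, where $g(e)=|e|-(|e|-1)x(e)$. Their proof analyzes a race between exponential clocks. Their extension to $b$-matchings combines a charging argument with LP duality and the ellipsoid method.

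We give a proof with no random process to analyze. Sort the edges by non-increasing $g$, and give each edge the leftmost set of length $x(e)/g(e)$ that its neighbors have left free. One line of calculation shows that everything fits into $[0,1)$. This yields an explicit distribution on at most $|E|+1$ matchings with exactly the required marginals. Together with a balancing idea of Parekh and Pritchard, the same order gives a short combinatorial proof for $b$-matchings.
\end{abstract}

\section{Introduction}

A \emph{matching} in a hypergraph $H=(V,E)$ is a set of pairwise disjoint edges.\footnote{We assume that edges are non-empty. An empty edge could be added to every matching.} A standard way to find a heavy matching for weights $w\in\mathbb{R}^E_{\geq 0}$ is to round a solution of the relaxation
\begin{equation*}
\max\Big\{\sum_{e\in E}w(e)x(e) \colon x\in[0,1]^E,\ x(\delta(v))\leq 1\;\;\forall v\in V\Big\}\enspace.
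\end{equation*}
Here $\delta(v)$ is the set of edges containing $v$, and $x(F)\coloneqq\sum_{e\in F}x(e)$. The feasible points are called \emph{fractional matchings}. When the edges have different sizes, one would like the rounding loss on an edge to depend on its own size rather than on the largest one. F\"uredi, Kahn, and Seymour proposed the following bound.

\begin{conjecture}[F\"uredi et al.~\cite{FKS93}]\label{conj:fks}
For every fractional matching $x$ and all $w\in\mathbb{R}^E_{\geq 0}$, some matching $M$ satisfies
\begin{equation*}
\sum_{e\in M}\Big(|e|-1+\frac{1}{|e|}\Big)w(e)\geq\sum_{e\in E}w(e)x(e)\enspace.
\end{equation*}
\end{conjecture}

Bounds of this type follow, by taking expectations, from random matchings that contain each edge with large enough probability. Improving on Bansal et al.~\cite{BGLMNR12} and Brubach et al.~\cite{BSSX20}, Anegg, Angelidakis, and Zenklusen~\cite{AAZ21} achieved probability at least $x(e)/g(e)$, where
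\begin{equation}\label{eq:g}
g(e)\coloneqq |e|-(|e|-1)x(e)=x(e)+|e|\,(1-x(e))\geq 1\enspace.
\end{equation}

\subsection{Our contribution}

We give an elementary proof of the main theorem of Anegg et al.~\cite[Theorem~1]{AAZ21}, in the following stronger form. The algorithm and the proof are in Section~\ref{sec:matching}.

\begin{theorem}\label{thm:main}
Given a hypergraph $H=(V,E)$ and a fractional matching $x$, one can efficiently sample a matching $M$ with
\begin{equation}\label{eq:marginals}
\Pr[e\in M]=\frac{x(e)}{|e|-(|e|-1)x(e)}\quad\forall e\in E\enspace.
\end{equation}
Moreover, the distribution of $M$ is supported on at most $|E|+1$ matchings and can be listed in deterministic polynomial time.
\end{theorem}

The method extends to vertex capacities $b\in\mathbb{Z}^V_{\geq 1}$. A \emph{$b$-matching} is a set $M\subseteq E$ with $|M\cap\delta(v)|\leq b(v)$ for all $v$, and a \emph{fractional $b$-matching} is a vector $x\in[0,1]^E$ with $x(\delta(v))\leq b(v)$ for all $v$. In Section~\ref{sec:b} we prove the following form of~\cite[Theorem~3]{AAZ21}.

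\begin{theorem}\label{thm:b}
Given a hypergraph $H=(V,E)$, capacities $b$, and a fractional $b$-matching $x$, one can efficiently sample a $b$-matching $M$ satisfying~\eqref{eq:marginals}. The distribution of $M$ is supported on at most $1+\sum_{e\in E}(|e|+1)$ many $b$-matchings and can be listed in deterministic polynomial time.
\end{theorem}

The sampler for $b$-matchings in~\cite{AAZ21} runs the ellipsoid method, following Carr and Vempala~\cite{CV02}. Anegg et al.\ asked whether exponential clocks could be extended to give a simple one. Our proof supplies a simple sampler, though not by way of clocks.

Taking expectations in~\eqref{eq:marginals} shows that, for every $w$, one of the listed sets $M$ satisfies $\sum_{e\in M}g(e)w(e)\geq\sum_{e\in E}w(e)x(e)$. This is the guarantee that~\cite[Theorem~2]{AAZ21} establishes for a different algorithm, the greedy algorithm by weight. Here a single list serves all weight functions.

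\subsection{Further discussion of prior work}

The simplest earlier proof of the bound in Theorem~\ref{thm:main} that we know of is the original one, which builds on Bruggmann and Zenklusen~\cite{BZ19}. Bansal and Harris~\cite{BH23} restate it as a weighted Caro--Wei theorem, again proved with exponential clocks. They also prove Conjecture~\ref{conj:fks} for edges of size at most three, and obtain the factor $|e|-|e|/(|e|^2+|e|-1)$ in general. These factors are incomparable with~\eqref{eq:g}.

Our proof combines two known ideas. The first is Parekh's \emph{iterated packing}~\cite{P11}, which inserts edges one at a time into a convex combination of matchings. Parekh scales all edges by a common factor and shows that, when edges have size at most $k$, there is room for $e$ if this factor is at least $k-(k-1)x(e)$ (see also~\cite[Section~3]{PP14}). Parekh and Pritchard~\cite[Section~4]{PP14} extend this to $b$-matchings by keeping the degrees balanced. These two papers are the closest to ours. In particular, the packing step and the invariant of Section~\ref{sec:b} are a streamlined version of those in~\cite{PP14}, with a scale that changes from edge to edge.

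The second idea is to color greedily in order of non-increasing degree, as in Welsh and Powell~\cite{WP67}. With subsets of $[0,1]$ in place of colors, this is a known route to the local fractional greedy bound of Kelly and Postle~\cite{KP24}, which gives each vertex of degree $d$ a set of length $1/(d+1)$. Section~\ref{sec:matching} can be read as a weighted version of that argument on the line graph of $H$. We also note that the local-ratio algorithm of~\cite{BH23} already uses edge-dependent factors. The condition under which it makes progress is the condition that leaves room for an edge in our packing, and its analysis looks at the smallest edges.

What we add is the observation that sorting by $g$ lets iterated packing give every edge its own factor~\eqref{eq:g}, for matchings and $b$-matchings alike. The proofs below use no result from the literature.

\subsection{Brief overview of techniques}

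By~\eqref{eq:g}, the number $g(e)$ bounds the total $x$-value of $e$ and the edges meeting it. Both the earlier proof and ours use this union bound. To turn it into a probability, the earlier proof draws an independent exponential variable for each edge. It then needs the distribution of a minimum of such variables and the probability that one of them beats another.

We replace all of this by the inequality $g(f)\geq g(e)$ for $f$ before $e$, which holds because we sort. The construction is deterministic, and the only probabilistic fact used is that a uniform point of $[0,1)$ lies in a set with probability equal to its length. The clocks do keep an algorithmic advantage, in that they are local and produce a single sample faster.

\section{The sorted packing rounding scheme}\label{sec:matching}

Fix an order $\prec$ of the edges along which $g$ is non-increasing, so that
\begin{equation}\label{eq:order}
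f\prec e\quad\Longrightarrow\quad g(f)\geq g(e)\enspace.
\end{equation}
Algorithm~\ref{alg:packing} gives each edge the leftmost room that its earlier neighbors have not taken.

\begin{algorithm2e}[ht]
\For{$e\in E$ in the order $\prec$}{
Let $I_e=[0,s_e)\setminus\bigcup\{I_f\colon f\prec e,\ f\cap e\neq\emptyset\}$, where $s_e\geq 0$ is the smallest number for which this set has length $x(e)/g(e)$\;
}
Draw $t$ uniformly from $[0,1)$\;
\Return{$M=\{e\in E\colon t\in I_e\}$}\;
\caption{Sorted packing}
\label{alg:packing}
\end{algorithm2e}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Edges that meet receive disjoint sets, so $M$ is a matching. The interval $[0,s_e)$ is covered by $I_e$ and the sets of the earlier edges meeting $e$. Using~\eqref{eq:order} and $x(\delta(v))\leq 1$, we get
\begin{equation}\label{eq:fit}
s_e\;\leq\;\frac{x(e)}{g(e)}+\sum_{v\in e}\,\sum_{\substack{f\in\delta(v):\\ f\prec e}}\frac{x(f)}{g(f)}\;\leq\;\frac{x(e)+|e|\,(1-x(e))}{g(e)}\;=\;1\enspace.
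\end{equation}
Hence $I_e\subseteq[0,1)$, and so $\Pr[e\in M]=x(e)/g(e)$.

The only new endpoint that $I_e$ can introduce is $s_e$, which is found by scanning the previous endpoints from left to right. So the algorithm is efficient, and the points $s_e$ cut $[0,1)$ into at most $|E|+1$ intervals, on each of which $M$ is constant.
\end{proof}

For an example, take the edges $\{u,v\},\{v,z\},\{u\},\{z\}$ with $x\equiv\frac12$. In this order they receive the sets $[0,\frac13)$, $[\frac13,\frac23)$, $[\frac13,\frac56)$, and $[0,\frac13)\cup[\frac23,\frac56)$. The sorting matters: in the reverse order, $\{u,v\}$ would receive $[\frac56,\frac76)$.

For rational $x$, the algorithm runs in exact arithmetic. Let $D$ be the least common denominator of the numbers $x(e)/g(e)$ and $1/g(e)$, which has polynomially many bits. Every endpoint arises from these numbers by additions and subtractions, and is therefore a multiple of $1/D$ in $[0,1]$. In particular, $t$ may be drawn uniformly from $\{0,\frac1D,\ldots,\frac{D-1}{D}\}$.

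\section{Sorted packing for non-uniform hypergraph \texorpdfstring{$b$}{b}-matching}\label{sec:b}

In~\eqref{eq:fit}, each vertex of $e$ blocks a set of length at most $(1-x(e))/g(e)$. For $b$-matchings we give each vertex the same allowance and let it block the points where it is most heavily used. Algorithm~\ref{alg:b} does this, with the same order $\prec$ as before. The step function $d_v(t)$ counts the edges $f\in\delta(v)$ processed so far that have $t\in I_f$.

\begin{algorithm2e}[ht]
Set $d_v\equiv 0$ on $[0,1)$ for all $v\in V$\;
\For{$e\in E$ in the order $\prec$}{
For each $v\in e$, let $B_v\subseteq[0,1)$ be a set of length $(1-x(e))/g(e)$ on which $d_v$ is largest, i.e., $d_v(t)\geq d_v(t')$ for all $t\in B_v$ and $t'\in[0,1)\setminus B_v$\;
Let $I_e$ be a subset of $[0,1)\setminus\bigcup_{v\in e}B_v$ of length $x(e)/g(e)$\;
For each $v\in e$, increase $d_v$ by $1$ on $I_e$\;
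}
Draw $t$ uniformly from $[0,1)$\;
\Return{$M=\{e\in E\colon t\in I_e\}$}\;
\caption{Sorted packing for hypergraph $b$-matching}
\label{alg:b}
\end{algorithm2e}

To make the choices, we maintain a partition of $[0,1)$ into half-open intervals on which every $d_v$ is constant. Each set $B_v$ is formed by collecting intervals in order of non-increasing $d_v$ until it has the required length, splitting the last interval if necessary. The set $I_e$ is formed in the same way from the unblocked intervals, taken from left to right. We write $\len$ for length and $a^+\coloneqq\max\{a,0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:b}]
By~\eqref{eq:g}, the lengths prescribed for $I_e$ and the $|e|$ sets $B_v$ add up to $1$. So $I_e$ exists, and~\eqref{eq:marginals} holds. Processing $e$ splits at most $|e|+1$ intervals, always at multiples of $1/D$ if $x$ is rational. This gives the bounds on the support and the running time.

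It remains to show that $M$ is a $b$-matching. Let $L_v$ be the total $x$-value of the edges in $\delta(v)$ processed so far. We claim that, both just before and just after an edge $e$ is processed,
\begin{equation}\label{eq:invariant}
\len\{d_v>j\}\leq\frac{(L_v-j)^+}{g(e)}\quad\forall v\in V,\ j\in\mathbb{Z}_{\geq 0}\enspace.
\end{equation}
Note that $\{d_v>j\}$ is a finite union of half-open intervals, so it is empty if its length is zero. At the end we have $L_v\leq b(v)$, and thus the claim with $j=b(v)$ gives $|M\cap\delta(v)|=d_v(t)\leq b(v)$.

The claim holds initially. By~\eqref{eq:order}, passing from one edge to the next can only increase the right-hand side. So it suffices to check that processing $e$ preserves~\eqref{eq:invariant} at each $v\in e$. Let $d$ and $L$ be the values of $d_v$ and $L_v$ beforehand, and let $d'$ be the value of $d_v$ afterwards. If $L\geq j$, then
\begin{equation*}
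\len\{d'>j\}\leq\len\{d>j\}+\len I_e\leq\frac{L+x(e)-j}{g(e)}\enspace.
\end{equation*}
If $L<j$, then $j\geq 1$, and $d\leq j$ everywhere by~\eqref{eq:invariant}. Since $I_e$ avoids $B_v$, it follows that $\{d'>j\}\subseteq\{d>j-1\}\setminus B_v$. By the choice of $B_v$, one of the sets $\{d>j-1\}$ and $B_v$ contains the other. Hence
\begin{equation*}
\len\{d'>j\}\leq\big(\len\{d>j-1\}-\len B_v\big)^+\leq\frac{\big((L-j+1)^+-(1-x(e))\big)^+}{g(e)}=\frac{(L+x(e)-j)^+}{g(e)}\enspace,
\end{equation*}
where the second inequality is~\eqref{eq:invariant} for $j-1$, and the equality uses $x(e)\leq 1$. As the new value of $L_v$ is $L+x(e)$, the claim follows in both cases.
\end{proof}

\section{Conclusion}

The factor $g(e)=x(e)+|e|(1-x(e))$ has a direct meaning as a packing budget: $x(e)$ for the edge itself and $1-x(e)$ for each of its vertices. Sorting by $g$ makes the budgets of different edges compatible, and this is all that Theorem~\ref{thm:main} requires.

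The argument does not settle Conjecture~\ref{conj:fks}, and a better order alone cannot make the union bound do so. Consider a $k$-uniform, $\Delta$-regular hypergraph in which any two edges share at most one vertex, and let $x\equiv 1/\Delta$. Whichever edge comes last, it and its neighbors have total $x$-value $k-(k-1)/\Delta$. This exceeds $k-1+1/k$ when $\Delta>k\geq 2$. Further progress along these lines therefore needs another ingredient, such as the sparsity of extreme points used in~\cite{BH23,FKS93,PP14}.

\end{document}
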